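\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dmin}{d_{\rm min}}
\newcommand{\dmax}{d_{\rm max}}
\newcommand{\tarr}{t_{\rm arr}}
\newcommand{\tdel}{t_{\rm del}}

\title{A short proof for dynamic $k$-center clustering with lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic setting with lifetimes, points of a metric space come and go, and
each point announces its deletion time when it arrives. Moretti, Pellizzoni,
Pietracaprina and Pucci proved that in this setting a $(2+\eps)$-approximate
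$k$-center solution can be maintained deterministically, with
$\widetilde O(k/\eps)$ amortized update time and memory linear in the number of
active points. We give a short proof of this theorem, with the same bounds,
through a simpler algorithm. The clusters form a stack, whose top is rebuilt on
a schedule set by a binary counter. The analysis rests on one lemma: a cluster
built by scanning $m$ points is kept for at least $m/5$ and at most $m$
insertions and deletions. The upper bound ensures that no cluster outlasts its
center, and the lower bound pays for the scan.
\end{abstract}

\section{Introduction}

The $k$-center problem asks to summarize a set of points by $k$ of its members,
so that the worst-represented point is as close as possible to the summary.
Greedy methods approximate the optimum within a factor $2$
\cite{gonzalez,hochbaum}, and no smaller constant is achievable in polynomial
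time unless ${\rm P}={\rm NP}$ \cite{hsu}.

When the points change over time, the main difficulty is the deletion of a
center, which may leave many points uncovered at once. Fully dynamic algorithms
guard against it by choosing the centers at random \cite{chan,bateni}. Moretti,
Pellizzoni, Pietracaprina and Pucci \cite{moretti} studied the \emph{dynamic
setting with lifetimes}, in which deletion times are revealed on arrival, and
showed that there randomness can be replaced by a preference for long-lived
centers. Their algorithm repairs the clustering whenever a center expires. It
also tracks which points outlive their centers, and reclusters when these become
too many. Most of their proof is devoted to the interplay of the two mechanisms.

\paragraph{Our contribution}
We reprove the main result of \cite{moretti} (Theorems~3.3 and 3.9--3.11
there). With $X_t$ the set of points active at time $t$ and $\Delta$ the aspect
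ratio, it states that a deterministic algorithm achieves:
\begin{itemize}
\item approximation ratio $2+\eps$ (Theorem~\ref{thm:approx});
\item amortized update time $O((\log\Delta/\eps)\,k+\max_t\log|X_t|)$
      (Theorem~\ref{thm:cost});
\item query time $O(\log\Delta/\eps+k)$ and memory
      $O((\log\Delta/\eps)\max_t|X_t|)$ (Theorem~\ref{thm:cost}).
\end{itemize}
The proof is self-contained and uses a different algorithm, which never repairs
a cluster. Clusters are rebuilt early enough that the expiration of a center
needs no special treatment. The second result of \cite{moretti}, a
space-efficient $(6+\eps)$-approximation for restricted update sequences,
concerns a separate algorithm and is not considered here.

\paragraph{Additional related work}
Most of our ingredients are known. Greedy covering for a guessed radius is due
to Hochbaum and Shmoys \cite{hochbaum}. Keeping the greedy clusters in order and
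rebuilding a suffix of them is due to Chan, Guerquin and Sozio \cite{chan}, and
taking the longest-lived uncovered point as the next center comes from
\cite{moretti}. Rebuilding on a binary-counter schedule goes back to Bentley and
Saxe \cite{bentley}. It was applied to known deletion times by Dobkin and Suri
\cite{dobkin}, and our schedule is closest to that of Peng and Rubinstein
\cite{peng}. Rebuilding a layer of a clustering after a number of updates
proportional to its size appears in \cite{bhattacharya}. What we add is the
rebuilding rule of Algorithm~\ref{alg:step} and its analysis, which avoids the
logarithmic factor that such schedules normally cost. For algorithms with
sublinear memory and larger approximation ratios, see
\cite{cohen,blank,moretti}.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:alg} contains the
algorithm, its complete analysis, and a comparison with earlier arguments.
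Section~\ref{sec:concl} offers closing remarks.

\section{Preliminaries}\label{sec:prelim}

\paragraph{$k$-center}
Let $S$ be a finite subset of a metric space with distance $d$. The
\emph{radius} of a set of centers $C\subseteq S$ is
$\max_{x\in S}\min_{c\in C}d(x,c)$, and $r_k^*(S)$ is the least radius
achievable with $|C|\le k$. If $S$ contains $k+1$ points at pairwise distances
greater than $2\gamma$, then two of them share a nearest optimal center, so
$r_k^*(S)>\gamma$ by the triangle inequality.

\paragraph{Dynamic $k$-center with lifetimes}
We use the model of \cite{moretti}. Every point $p$ of the input $X$ has integer
arrival and deletion times $\tarr(p)<\tdel(p)$, and no two points arrive
together. The algorithm learns $p$ and $\tdel(p)$ at time $\tarr(p)$. The
\emph{active set} at time $t$ is $X_t=\{p\in X:\tarr(p)\le t<\tdel(p)\}$.

Starting from an empty data structure, $\textsc{Update}(p,t)$ is called whenever
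a point $p$ arrives, and $\textsc{Update}(\textsc{null},t)$ may be called at any
time to discard expired points. As in \cite{moretti}, a call of the latter kind
precedes $\textsc{Query}(t)$ if expired points are still stored. The query must
return at most $k$ points of $X_t$ with radius at most $(2+\eps)\,r_k^*(X_t)$,
where $0<\eps\le1$.

The smallest and largest distances $\dmin,\dmax$ between distinct points of $X$
are known, and $\Delta=\dmax/\dmin$. A distance evaluation takes constant time.
Logarithms in asymptotic bounds are taken to be at least $1$.

\section{A $(2+\eps)$-approximation algorithm}\label{sec:alg}

The points are stored in a min-heap $Q$, ordered by deletion time and then by
arrival time. We call each insertion into $Q$ and each extraction from $Q$ a
\emph{step}, and number the steps $s=1,2,\dots$ in order of execution. Let
$\lambda(s)$ be the largest power of two that divides $s$.

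Set $\beta=\eps/2$. The guesses for the optimal radius are
\[
\Gamma=\{\dmin(1+\beta)^i : 0\le i\le\lceil\log_{1+\beta}\Delta\rceil\},
\qquad |\Gamma|=O(\log\Delta/\eps).
\]
For each $\gamma\in\Gamma$ we keep an initially empty stack of \emph{clusters}
$D_1,\dots,D_\ell$, with $D_\ell$ on top, and a \emph{center} $c_i$ for each
$D_i$. The dependence on $\gamma$ is left implicit. We say that
\[
x \text{ \emph{fits} position } i
\qquad\text{if}\qquad d(x,c_i)\le2\gamma \ \text{ or }\ i>k .
\]
Thus position $k+1$, when occupied, collects whatever the first $k$ centers fail
to cover.

\paragraph{Update procedure}
$\textsc{Update}(p,t)$ extracts from $Q$, one at a time, all points with
deletion time at most $t$, and then inserts $p$ into $Q$ unless
$p=\textsc{null}$. At the end $Q$ holds exactly $X_t$. After each single step,
Algorithm~\ref{alg:step} is run for every guess. It records the change, pops
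clusters into a \emph{pool} $P$ as long as the pool stays within $4\lambda(s)$
points, and clusters the pool greedily.

\begin{algorithm}[ht]
\DontPrintSemicolon
$P\leftarrow\emptyset$\;
\lIf{$q$ was extracted from $Q$}{remove $q$ from its cluster\label{ln:first}}
\lElseIf{$q$ fits some position $i\le\ell$}{add $q$ to $D_i$ for the least such $i$}
\lElse{$P\leftarrow\{q\}$\label{ln:last}}
\While{$\ell>0$ and $|P|+|D_\ell|\le4\lambda(s)$\label{ln:pop}}{
  $P\leftarrow P\cup D_\ell$;\quad $\ell\leftarrow\ell-1$ \tcp*{pop}
}
\While{$P\neq\emptyset$}{
  $\ell\leftarrow\ell+1$ \tcp*{push}
  $c_\ell\leftarrow$ the point of $P$ that comes last in the order of $Q$\;
  $D_\ell\leftarrow\{x\in P: x\text{ fits position }\ell\}$;\quad
  $P\leftarrow P\setminus D_\ell$\;
}
\caption{$\textsc{Step}(q,s,\gamma)$, where step $s$ inserted or extracted $q$}
\label{alg:step}
\end{algorithm}

\paragraph{Query procedure}
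If $|X_t|\le k$, then $\textsc{Query}(t)$ returns the content of $Q$. Otherwise
it returns the centers of the smallest guess $\gamma^*$ whose stack has at most
$k$ clusters.

\medskip
For the analysis, fix a guess $\gamma$. A cluster keeps its position and its
center from its push to its pop, although it may gain and lose points in
between. Its \emph{weight} is the size of the pool just before it is pushed. The
next lemma gives both correctness and efficiency.

\begin{lemma}\label{lem:main}
Consider a cluster pushed at step $s$ with weight $m$.
\begin{enumerate}
\item[\rm(a)] It is no longer on the stack at the end of step $s+m$.
\item[\rm(b)] If it is popped at step $u$, then $m\le5(u-s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ be the position of the cluster, and call $|P|+|D_i|+\dots+|D_\ell|$ its
\emph{load}. The load is $m$ right after the push. Pushes and pops at higher
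positions do not change it, and Lines~\ref{ln:first}--\ref{ln:last} change it by
at most one per step. Hence, if the cluster is present at the start of step
$u>s$, its load $L_u$ after these lines satisfies
\[
m-(u-s)\le L_u\le m+(u-s).
\]
Line~\ref{ln:pop} tests the load of the top cluster, and no cluster has a larger
load than one below it. So our cluster is popped at step $u$ if and only if
$L_u\le4\lambda(u)$.

(a) Let $h$ be the power of two with $m/2<h\le m$. One of the steps
$s+1,\dots,s+m$, say $u$, is a multiple of $h$. If the cluster is still present
when step $u$ starts, then $L_u\le2m<4h\le4\lambda(u)$, and it is popped.

(b) During step $s$ the pool never exceeds $4\lambda(s)$ points, so
$m\le4\lambda(s)$. Since the cluster is popped at step $u$, we also have
$m-(u-s)\le L_u\le4\lambda(u)$. The smaller of $\lambda(s)$ and $\lambda(u)$
divides both $s$ and $u$, and $u>s$ because pops precede pushes within a step.
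Therefore
\[
4(u-s)\ \ge\ 4\min\{\lambda(s),\lambda(u)\}\ \ge\ m-(u-s).\qedhere
\]
\end{proof}

\subsection{Approximation}

\begin{lemma}\label{lem:inv}
At the end of every step, $\ell\le k+1$ and:
\begin{enumerate}
\item[\rm(i)] the clusters partition the points of $Q$, and each point lies in
the first position that it fits;
\item[\rm(ii)] $c_i\in D_i$ for every $i\le\ell$.
\end{enumerate}
In particular, the centers belong to $Q$ and have pairwise distances greater
than $2\gamma$.
\end{lemma}

\begin{proof}
Lines~\ref{ln:first}--\ref{ln:last}, each pop, and each push all preserve the
following property: a point of $Q$ lies in the first occupied position that it
fits, or in the pool if there is none. Every point fits position $k+1$, so the
pool is empty when $\ell=k+1$, and the stack grows no further. Each step ends
with an empty pool, which gives (i).

For (ii), let $D_i$ be pushed at step $s$ with weight $m$. Its center $c_i$
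enters $D_i$ at the push. The other $m-1$ points of the pool leave $Q$ before
$c_i$ does, at distinct steps after $s$, so $c_i$ is not extracted before step
$s+m$. By Lemma~\ref{lem:main}(a), the cluster is gone by the end of that step.

Finally, for $i<j\le\ell$, the center $c_j\in D_j$ does not fit position $i$, so
$d(c_i,c_j)>2\gamma$.
\end{proof}

\begin{theorem}\label{thm:approx}
$\textsc{Query}(t)$ returns at most $k$ points of $X_t$ whose radius on $X_t$ is
at most $(2+\eps)\,r_k^*(X_t)$.
\end{theorem}

\begin{proof}
We may assume $|X_t|>k$, so that $r_k^*(X_t)\ge\dmin$. We apply
Lemma~\ref{lem:inv} throughout. The largest guess is at least $\dmax$ and thus
has only one center, so $\gamma^*$ exists. The centers of $\gamma^*$ are active
and have radius at most $2\gamma^*$. If $\gamma^*=\dmin$, we are done. Otherwise
the guess $\gamma'=\gamma^*/(1+\beta)$ has $k+1$ active centers at pairwise
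distances greater than $2\gamma'$. Then $r_k^*(X_t)>\gamma'$, and
$2\gamma^*=(2+\eps)\gamma'<(2+\eps)\,r_k^*(X_t)$.
\end{proof}

\subsection{Running time and memory complexity}

The pool and the clusters are doubly linked lists with size counters. For each
guess, a point of $Q$ has pointers to its list node and to its cluster, which
are set whenever it is placed in a cluster. A removal or a pop then takes $O(1)$
time, and a push of weight $m$ takes $O(m)$ time.

\begin{proposition}\label{prop:cost}
For each guess, the first $N$ calls of $\textsc{Step}$ take $O(Nk)$ time in
total.
\end{proposition}

\begin{proof}
Apart from the pushes, a call takes $O(k)$ time because $\ell\le k+1$. It
remains to add up the weights. The clusters that successively occupy a given
position do so during disjoint intervals $[s,u)$ of steps. By
Lemma~\ref{lem:main}(b), those already popped have total weight at most $5N$.
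At most one has not been popped, and its weight is at most $N$. Over the $k+1$
positions, the total weight is at most $6(k+1)N$.
\end{proof}

\begin{theorem}\label{thm:cost}
For every $n$, the first $n$ calls of $\textsc{Update}$ take total time
\[
O\big(n\,((\log\Delta/\eps)\,k+\max\nolimits_t\log|X_t|)\big).
\]
Each query takes $O(\log\Delta/\eps+k)$ time, and the memory used is
$O((\log\Delta/\eps)\max_t|X_t|)$.
\end{theorem}

\begin{proof}
The $n$ calls insert at most $n$ points, so they comprise $N\le2n$ steps. Each
step makes one heap operation, in $O(\max_t\log|X_t|)$ time. Computing all the
values $\lambda(s)$ by repeated halving takes $O(\sum_{j\ge0}N/2^j)=O(N)$ time.
The calls of $\textsc{Step}$ take $O(|\Gamma|Nk)$ time by
Proposition~\ref{prop:cost}.

A query reads one stack height per guess and outputs at most $k$ points. As for
memory, each guess stores every point of $Q$ once, and its clusters are nonempty
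at the end of each step by Lemma~\ref{lem:inv}. It therefore uses
$O(\max_t|X_t|)$ words.
\end{proof}

\subsection{Comparison with related work}

The only earlier proof of these bounds that we know of is that of Moretti et
al.\ \cite{moretti}. There, the points of an expired center are reassigned to
later clusters, and the clusters are renumbered. Points are classified as
\emph{persistent} or \emph{vanishing}, and a suffix of clusters is rebuilt when
persistent points form a majority in it. The analysis shows that rebuilding
makes points vanishing and that they stay so (Lemmas~D.1 and~3.4 there), which
pays for the rebuilding (Proposition~3.5). To pay for the reassignments, it
bounds the number of center deletions that a vanishing point can witness, by a
case analysis on how each center was chosen (Lemma~3.7). It then transfers this
bound to the persistent points by double counting (Proposition~3.8).

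Algorithm~\ref{alg:step} has no reassignment procedure, no renumbering and no
classification of points. Lemma~\ref{lem:main} and the sum in
Proposition~\ref{prop:cost} replace this whole chain of statements. In exchange,
our algorithm rebuilds on schedule even when no center is about to expire, so it
may do more work than theirs on benign inputs. The proof of
Theorem~\ref{thm:approx} is the standard one and is common to both papers.

The reduction of Peng and Rubinstein \cite{peng} redoes $O(\lambda(s))$
insertions at step $s$, in reverse order of deletion. Applied to greedy
covering, it gives $O(k\log N)$ amortized time per guess, since each of the
$\log N$ powers of two contributes $O(k)$ per step. This falls short of the
theorem. We avoid the extra factor because a pooled point is already known to be
far from the centers that remain on the stack, and is compared only with new
ones. The work can then be charged to the $k+1$ positions, each of which costs
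$O(1)$ amortized time per step, whatever the sizes of its successive clusters.

\section{Conclusions}\label{sec:concl}

The $(2+\eps)$-approximation theorem for $k$-center with lifetimes follows from
keeping each cluster for a number of steps proportional to the cost of building
it. Lifetimes enter the argument only once, to ensure that the last of $m$
points to expire cannot do so in fewer than $m$ steps. The metric plays no role
in Lemma~\ref{lem:main}, so the same rule may be useful for other greedy
procedures that repeatedly pick an element and discard those that conflict with
it.

\end{document}
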